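\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Collapse and volume quantization for limits of Laplacians without curvature bounds}
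\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Dirichlet forms that are limits of the energies of closed Riemannian $n$-manifolds under measured Gromov--Hausdorff convergence, with no assumption on curvature, and we show that collapse of volume costs exactly one dimension. If the limit is an $n$-manifold and the eigenvalues converge, then the volumes accumulate only at positive integer multiples of its volume or at infinity. We also find the sharp constants in Fukaya's upper semicontinuity theorem.
\end{abstract}

\section{Introduction}

A lower bound on Ricci curvature ties together the distance, the volume and the Laplacian of a Riemannian manifold. Under such a bound, the volume is continuous along Gromov--Hausdorff convergent sequences of constant dimension \cite{Col97}, a sequence whose volume tends to zero loses at least one dimension \cite{CC97}, and the eigenvalues converge once the normalized measures do \cite{CC00}. Results of this kind have been extended to synthetic curvature bounds \cite{GMS15} and to Kato bounds \cite{CMT24}.

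Much less is known without curvature bounds. Every compact length space is a limit of surfaces \cite{Cas92}, and volume is not lower semicontinuous \cite{Iva98}. Fukaya \cite{Fuk87} showed that the eigenvalues are upper semicontinuous under measured Gromov--Hausdorff convergence; see \cite{Por15} for intrinsic flat convergence. Limit Dirichlet forms were constructed under uniform heat kernel bounds in \cite{KK94,Kas02}, and for arbitrary sequences in \cite{KS03}. These works do not determine which forms occur as limits, or what a limit form retains of the dimension and the volume of the manifolds.

We answer these questions in terms of the following condition. Throughout, $(X,d)$ is a compact length space with more than one point, and $m$ is a Borel probability measure on $X$ with full support. Dirichlet forms are symmetric but need not be regular; see \cite{FOT11} for terminology.

\begin{definition}\label{d.gram}
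For $r,N\geq1$, let $\mathcal C_r^N$ be the convex hull of the Gram matrices of $N$-tuples of vectors in the closed unit ball of $\R^r$, and let
\[
\K_r^N:=\{A:\ 0\preceq A\preceq C\text{ for some }C\in\mathcal C_r^N\}.
\]
Both sets are compact and convex. A Dirichlet form $(\E,\F)$ on $L^2(X,m)$ satisfies the \emph{Gram condition} $\mathrm G(r)$ if the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $\Lip(X)\subset\F$, $\E(\one)=0$, and $\E(f,g)=0$ for $f,g\in\Lip(X)$ with disjoint supports.
\item\label{G2} For each $f\in\Lip(X)$ there is $\Gamma(f)\in L^2(X,m)$ such that
\[
\E(f,fh)-\tfrac12\E(f^2,h)=\int_X h\,\Gamma(f)\dif m\quad\text{for all }h\in\F\cap L^\infty.
\]
We define $\Gamma(f,g)$ by polarization.
\item\label{G3} If $f_1,\dots,f_N$ are $1$-Lipschitz, then $(\Gamma(f_a,f_b))_{a,b}\in\K_r^N$ $m$-a.e.
\end{enumerate}
\end{definition}

Let $M_j$ be closed connected Riemannian manifolds, with distance $d_j$, total volume $V_j$, normalized volume $m_j$ and energy $\E_j(u):=\int|\nabla u|^2\dif m_j$. We write $M_j\to X$ for measured Gromov--Hausdorff convergence. We say that $\{M_j\}$ \emph{approximates} $(X,d,m,\E)$ if moreover $\E_j$ $\Gamma$-converges to $\E$. Every sequence $M_j\to X$ has a subsequence that approximates some Dirichlet form. These notions are recalled in Section \ref{s.conv}, and the Cheeger energy $\Ch$ in Section \ref{s.mult}. We can now state the main theorem.

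\begin{theorem}\label{t.main}
Let $n\geq2$ and let $(\E,\F)$ be a Dirichlet form on $L^2(X,m)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{m1} Some sequence of $n$-manifolds approximates $(X,d,m,\E)$ if and only if $\mathrm G(n)$ holds.
\item\label{m2} Some sequence of $n$-manifolds with $V_j\to0$ approximates $(X,d,m,\E)$ if and only if $\mathrm G(n-1)$ holds.
\item\label{m3} Suppose that the $n$-manifolds $M_j$ approximate $(X,d,m,\E)$, that $\E=\Ch$ on $\Lip(X)$, and that $V_j\to V<\infty$. Let $f:X\to\R^n$ be Lipschitz and set $J:=\det(\Gamma(f_a,f_b))^{1/2}$. Then for every Borel set $B\subset X$, the absolutely continuous part of $f_\#(VJ\one_B\,m)$ has an integer-valued density with respect to Lebesgue measure. If $V=0$, then $J=0$ $m$-a.e.
\end{enumerate}
In \ref{m1} and \ref{m2}, the manifolds can be chosen so that $\E_j\to\E$ in the sense of Mosco and $\lambda_i(M_j)\to\lambda_i(\E)$ for every $i$.
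\end{theorem}

For smooth limits the conclusions can be read off from the eigenvalues. Let $\mathbf g_k$ be a standard Gaussian vector in $\R^k$, and put
\[
\gamma(k):=\frac{(\mathbb E|\mathbf g_k|)^2}{k},\qquad \theta_{r,k}:=\frac{\gamma(r\wedge k)}{\gamma(k)}.
\]
Then $\theta_{r,k}<1$ for $r<k$. For instance, $\theta_{1,2}=8/\pi^2$, $\theta_{1,3}=3/4$ and $\theta_{2,3}=3\pi^2/32$.

\begin{theorem}\label{t.smooth}
Let $X$ be a closed connected Riemannian $k$-manifold with normalized volume $m$, and let $n\geq2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{s1} Suppose that $k=n$, that $M_j\to X$ are $n$-manifolds, and that $\lambda_i(M_j)\to\lambda_i(X)$ for all $i$. Then every limit point of $V_j/\vol(X)$ belongs to $\{1,2,3,\dots\}\cup\{\infty\}$. Each of these values occurs.
\item\label{s2} The largest $\theta$ for which there are $n$-manifolds $M_j\to X$ with
\begin{equation}\label{e.theta}
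\liminf_{j\to\infty}\lambda_i(M_j)\geq\theta\lambda_i(X)\quad\text{for all }i
\end{equation}
is $\theta_{n,k}$. If we require $V_j\to0$, it is $\theta_{n-1,k}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Theorem \ref{t.smooth}-\ref{s1} is a curvature-free counterpart of Colding's volume convergence theorem. It implies $\liminf_jV_j\geq\vol(X)$, with no assumption on topology or orientation.
\item Theorem \ref{t.main}-\ref{m2} and the last assertion of \ref{m3} are counterparts of the dimension gap in \cite{CC97}. Here dimension is measured by $\Gamma$ rather than by Hausdorff measure.
\item The condition $\mathrm G(r)$ constrains $\E$ only on Lipschitz functions, which need not be dense in $\F$. Limits with insulating or semipermeable walls are therefore included.
\end{enumerate}
\end{remark}

The proof runs as follows. Comparing the Lipschitz lifts of a function with its recovery sequences gives $\mathrm G(n)$. If $V_j\to0$, an inequality of Serre \cite{Ser18} forces the gradients of any $n$ recovery sequences to become linearly dependent, and this gives $\mathrm G(n-1)$. If the volume has a finite limit, we show that the multiplicities of the corresponding maps $M_j\to\R^n$ converge in measure. In the converse direction, $\mathrm G(r)$ allows us to split a finite part of $\E$ into pieces of rank $r$. Each piece is carried by a small flat torus, and the tori are joined by tubes of negligible volume.

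Several ingredients have earlier sources. Proposition \ref{p.cdc} is a div--curl argument in the sense of Murat and Tartar \cite{Mur78}. The proof of integrality follows the scheme of Allard's theorem for varifolds \cite{All86}, and Lemma \ref{l.const} is a form of his strong constancy lemma; see also \cite{DPR16}. The constants $\theta_{r,k}$ come from rank-constrained Grothendieck inequalities \cite{BBT11,BOV10}. Manifolds with many thin tubes were used to produce nonlocal operators in \cite{BK97}. The closest classification known to us is that of Camar-Eddine and Seppecher \cite{CS02}, who determined the Mosco closure of diffusion energies on a domain in $\R^3$. There no distance is required to converge, and no condition like \ref{G3} appears.

Section \ref{s.conv} contains the preliminaries. Section \ref{s.nec} shows that the Gram conditions are necessary, and Section \ref{s.mult} proves Theorem \ref{t.main}-\ref{m3}. The tubes and the tori are prepared in Sections \ref{s.tube} and \ref{s.tori} and assembled in Section \ref{s.mosco}. Section \ref{s.ex} treats smooth limits and proves Theorem \ref{t.smooth}.

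\begin{notation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We write $\E(u):=\E(u,u)$, with $\E(u)=\infty$ for $u\notin\F$. For $i\geq0$, $\lambda_i(\E)$ is the infimum over $(i+1)$-dimensional subspaces of $\F$ of the largest Rayleigh quotient. On a closed manifold these are the Laplace eigenvalues.
\item $A\preceq C$ means that $C-A$ is positive semidefinite, and $A^*$ is the transpose.
\item $\|\cdot\|$ is the $L^2$ norm of a function or the total variation of a measure. The mean of $v$ over $E$ is $v_E$, and $\mu^{\mathrm{ac}}$ is the Lebesgue density of the absolutely continuous part of $\mu$.
\end{enumerate}
\end{notation}

\section{Convergence of spaces and energies}\label{s.conv}

By $M_j\to X$ we mean that we are given Borel maps $\pi_j:M_j\to X$ with
\[
\sup_{p,p'\in M_j}|d(\pi_j(p),\pi_j(p'))-d_j(p,p')|\to0\quad\text{and}\quad(\pi_j)_\#m_j\to m\ \text{weakly}.
\]
The images of $\pi_j$ then become dense, since $m$ has full support. For $u_j\in L^2(m_j)$ and $u\in L^2(m)$, we write $u_j\to u$ if $\limsup_j\|u_j-\phi\circ\pi_j\|\leq\|u-\phi\|$ for every $\phi\in C(X)$. This is the strong convergence of \cite{KS03}.

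There are Borel maps $\tau_j:M_j\to X$ with $(\tau_j)_\#m_j=m$ and $d(\tau_j,\pi_j)\to0$ in measure. Indeed, take a finite partition of $X$ into small sets $D$ with null boundary. Then $m_j(\pi_j^{-1}D)\to m(D)$. As $m_j$ has no atoms, there is a measure-preserving map that sends all but a vanishing part of each $\pi_j^{-1}D$ into $D$. Now let the partition become finer slowly. With these maps, $u_j\to u$ if and only if $\|u_j-u\circ\tau_j\|\to0$.

\begin{definition}
The forms $\E_j$ \emph{$\Gamma$-converge} to $\E$ if $\E(u)\leq\liminf_j\E_j(u_j)$ whenever $u_j\to u$, and every $u\in\F$ has a \emph{recovery sequence}, that is, a sequence $u_j\to u$ with $\E_j(u_j)\to\E(u)$. They converge in the sense of \emph{Mosco} if the first inequality holds also for weakly convergent sequences.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{KS03}}]\label{t.ks}
Let $M_j\to X$. A subsequence of $\E_j$ $\Gamma$-converges to a closed quadratic form. Mosco convergence to a form with generator $L$ holds if and only if $(1-\Delta)^{-1}u_j\to(1-L)^{-1}u$ whenever $u_j\to u$.
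\end{theorem}

A \emph{lift} of $f\in\Lip(X)$ is a uniformly Lipschitz sequence $f_j$ with $\|f_j-f\circ\pi_j\|_\infty\to0$. If $f$ is $K$-Lipschitz, then
\begin{equation}\label{e.lift}
f_j(p):=\inf_{p'\in M_j}\{f(\pi_j(p'))+Kd_j(p,p')\}
\end{equation}
is a $K$-Lipschitz lift with $\inf f\leq f_j\leq f\circ\pi_j$. Hence the domain of a $\Gamma$-limit contains $\Lip(X)$. Truncating recovery sequences shows that a $\Gamma$-limit is a Dirichlet form, and that a bounded function in its domain has a recovery sequence with the same bounds.

\begin{lemma}\label{l.rec}
Let $\{M_j\}$ approximate $(X,d,m,\E)$, and let $u_j$ be a recovery sequence of $u\in\F$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{r1} If $v_j\to v$ and $\sup_j\E_j(v_j)<\infty$, then $\E_j(u_j,v_j)\to\E(u,v)$. Consequently, recovery sequences form a vector space, $\E_j(u_j-u_j')\to0$ for two recovery sequences of $u$, and
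\begin{equation}\label{e.usc}
\limsup_j\lambda_i(M_j)\leq\lambda_i(\E)\quad\text{for all }i.
\end{equation}
\item\label{r2} If $t_j\to0$, then $e^{t_j\Delta}u_j$ is a recovery sequence of $u$. Consequently,
\[
\lim_{t\downarrow0}\limsup_j\E_j(e^{t\Delta}u_j-u_j)=0.
\]
\item\label{r3} Every $f\in\Lip(X)$ has a recovery sequence with $\|u_j-f\circ\pi_j\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{r1}, expand $\E(u+sv)\leq\liminf_j\E_j(u_j+sv_j)$, divide by $|s|$, and let $s\to0$ from either side. For \ref{r2}, the spectral theorem gives
\begin{equation}\label{e.heat}
\E_j(e^{t\Delta}v)\leq\E_j(v),\qquad\|e^{t\Delta}v-v\|^2\leq t\,\E_j(v),\qquad\|\Delta e^{t\Delta}v\|^2\leq t^{-1}\E_j(v).
\end{equation}
The first two bounds prove the first claim. The second claim follows from it and \ref{r1} by contradiction. For \ref{r3}, take a recovery sequence $u_j$ and a lift $f_j$. Let $\delta_j\to0$ so slowly that $m_j(|u_j-f_j|\geq\delta_j)\to0$. Then $f_j+((u_j-f_j)\wedge\delta_j)\vee(-\delta_j)$ has energy at most $\E_j(u_j)+o(1)$.
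\end{proof}

\section{Gram condition on limit space}\label{s.nec}

This section proves the ``only if'' parts of Theorem \ref{t.main}-\ref{m1} and \ref{m2}. We assume that the $n$-manifolds $M_j$ approximate $(X,d,m,\E)$.

\begin{proposition}\label{p.cdc}
Conditions \ref{G1} and \ref{G2} hold. Moreover, let $u_j$ be a recovery sequence and $f_j$ a lift of $f\in\Lip(X)$, and let $h_j$ be a uniformly bounded recovery sequence of $h\in\F\cap L^\infty$. Then
\begin{equation}\label{e.divcurl}
\int h\,\Gamma(f)\dif m=\lim_j\int h_j|\nabla u_j|^2\dif m_j=\lim_j\int h_j\nabla u_j\cdot\nabla f_j\dif m_j.
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\E(\one)=0$. Let $f,g\in\Lip(X)$ have disjoint supports. Take recovery sequences $u_j,v_j$ within uniform distance $\delta_j\to0$ of $f\circ\pi_j$ and $g\circ\pi_j$. After composition with $s\mapsto\operatorname{sgn}(s)(|s|-\delta_j)_+$ they are still recovery sequences, and $u_jv_j=0$. Thus $\E(f,g)=\lim_j\E_j(u_j,v_j)=0$.

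For the remaining claims we may assume, by Lemma \ref{l.rec}, that $z_j:=f_j-u_j\to0$ uniformly. Lemma \ref{l.rec}-\ref{r1} gives
\begin{align*}
\int h_j|\nabla u_j|^2\dif m_j&=\E_j(u_j,u_jh_j)-\tfrac12\E_j(u_j^2,h_j)\to\E(f,fh)-\tfrac12\E(f^2,h),\\
\int h_j\nabla u_j\cdot\nabla z_j\dif m_j&=\E_j(u_j,h_jz_j)-\int z_j\nabla u_j\cdot\nabla h_j\dif m_j\to0.
\end{align*}
So both limits in \eqref{e.divcurl} equal $\E(f,fh)-\frac12\E(f^2,h)$. The second is at most $\sup_j\Lip(f_j)\,\E(f)^{1/2}\|h\|$ in absolute value. The Riesz representation theorem now yields $\Gamma(f)$.
\end{proof}

In particular, $\Gamma(f)\geq0$ and $\int\Gamma(f)\dif m=\E(f)$. The volume enters through the next lemma, which holds on every closed manifold. It rests on Serre's inequality \cite[Theorem 2.3]{Ser18}: a smooth compactly supported field $A$ of positive semidefinite matrices on $\R^n$ satisfies
\begin{equation}\label{e.serre}
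\int_{\R^n}(\det A)^{\frac1{n-1}}\dif y\leq C_n\Big(\int_{\R^n}|\dv A|\dif y\Big)^{\frac n{n-1}}.
\end{equation}

\begin{lemma}\label{l.jac}
Let $M$ be a closed Riemannian $n$-manifold, $n\geq2$, and let $u:M\to\R^n$ be smooth with Jacobian $J_u\geq0$. Then
\[
\int_MJ_u^{\frac1{n-1}}\dif\vol\leq C_n\Big(\int_M|\Delta u|\dif\vol\Big)^{\frac n{n-1}}.
\]
\end{lemma}

\begin{proof}
Let $G:=(\nabla u^a\cdot\nabla u^b)_{a,b}$, so that $\det G=J_u^2$. The measure $\mathbf A:=u_\#(G\vol)$ satisfies $\dv\mathbf A=u_\#(\Delta u\vol)$. Apply \eqref{e.serre} to its mollifications. By Fatou's lemma, $\int(\det\mathbf A^{\mathrm{ac}})^{1/(n-1)}\dif y$ is at most the right side of the lemma. By the area formula, $\mathbf A^{\mathrm{ac}}(y)\succeq\sum G/J_u$, the sum being over the regular points in $u^{-1}(y)$. The function $\det^{1/(n-1)}$ is superadditive on positive semidefinite matrices, by Minkowski's inequality. Therefore
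\[
\int(\det\mathbf A^{\mathrm{ac}})^{\frac1{n-1}}\dif y\geq\int\sum J_u^{\frac{2-n}{n-1}}\dif y=\int_MJ_u^{\frac1{n-1}}\dif\vol.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.nec}
Condition $\mathrm G(n)$ holds. If $V_j\to0$, then $\mathrm G(n-1)$ holds.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_N$ be $1$-Lipschitz, with $1$-Lipschitz lifts $f_j^a$ and recovery sequences $u_j^a$. Put $r=n-1$ if $V_j\to0$, and $r=n$ otherwise. We first find measurable orthogonal projections $\Pi_j$ of rank $r$ on $TM_j$ such that
\begin{equation}\label{e.proj}
\int|\nabla u_j^a-\Pi_j\nabla u_j^a|\dif m_j\to0\quad\text{for all }a.
\end{equation}
For $r=n$ take the identity. If $V_j\to0$, replace $u_j^a$ by $e^{t_j\Delta}u_j^a$ with $t_j:=V_j^{1/n}$. By Lemma \ref{l.jac} and \eqref{e.heat}, the Jacobian $J_j$ of any $n$ of these functions satisfies
\begin{equation}\label{e.jac0}
\int J_j^{\frac1{n-1}}\dif m_j\leq CV_j^{\frac1{n-1}}t_j^{-\frac n{2(n-1)}}=CV_j^{\frac1{2(n-1)}}\to0.
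\end{equation}
Let $e_j$ be a measurable unit vector field minimizing $\sum_a(\nabla u_j^a\cdot e_j)^2$. By the Cauchy--Binet formula, the $n$-th power of this minimum is at most the sum of the squares of these Jacobians. Hence $\nabla u_j^a\cdot e_j\to0$ in measure, and also in $L^1$ because it is bounded in $L^2$. So the projection onto $e_j^\perp$ satisfies \eqref{e.proj}.

The Gram matrix of the vectors $\Pi_j\nabla f_j^a$ takes values in $\mathcal C_r^N$. So does its conditional expectation given $\tau_j$, viewed as a function on $X$. Along a subsequence, these functions converge weakly to some $C:X\to\mathcal C_r^N$. Let $\xi\in\mathbb Q^N$ and $f:=\sum\xi_af_a$, and form $f_j$ and $u_j$ in the same way. For Lipschitz $h\geq0$, choose $h_j\geq0$. By \eqref{e.divcurl}, \eqref{e.proj} and the Cauchy--Schwarz inequality,
\[
\int h\,\Gamma(f)\dif m=\lim_j\int h_j\nabla u_j\cdot\Pi_j\nabla f_j\dif m_j\leq\Big(\int h\,\Gamma(f)\dif m\Big)^{1/2}\Big(\int h\,(C\xi\cdot\xi)\dif m\Big)^{1/2}.
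\]
Thus $0\preceq(\Gamma(f_a,f_b))\preceq C$ a.e. Since $\K_{n-1}^N\subset\K_n^N$, both claims follow.
\end{proof}

\section{Multiplicity of limit measure}\label{s.mult}

For $g\in\Lip(X)$ let $\lip_ag(x):=\lim_{s\downarrow0}\Lip(g|_{B(x,s)})$, an upper semicontinuous function. The \emph{Cheeger energy} \cite{AGS13} is
\[
\Ch(f):=\inf\Big\{\liminf_l\int(\lip_ag_l)^2\dif m:\ g_l\in\Lip(X),\ \|g_l-f\|\to0\Big\}.
\]

\begin{lemma}\label{l.strong}
Let $\{M_j\}$ approximate $(X,d,m,\E)$, with $\E=\Ch$ on $\Lip(X)$. If $u_j,u_j'$ are recovery sequences of $f,f'\in\Lip(X)$, then $\nabla u_j\cdot\nabla u_j'-\Gamma(f,f')\circ\tau_j\to0$ in $L^1(m_j)$.
\end{lemma}

\begin{proof}
By polarization it suffices to prove $|\nabla u_j|\to\Gamma(f)^{1/2}$. Given $\epsilon>0$, choose $g\in\Lip(X)$ and a continuous $w>\lip_ag$ with $\|g-f\|<\epsilon$ and $\|w\|^2<\E(f)+\epsilon$.

We claim that $g$ has a lift with $|\nabla g_j|\leq w\circ\pi_j$ for large $j$. Cover $X$ by finitely many balls $B_l$ with $K_l:=\Lip(g|_{B_l})<\inf_{B_l}w$. Extend $g|_{B_l}$ to a $K_l$-Lipschitz function on $X$, and let $g_{l,j}$ be its lift \eqref{e.lift}. Lift a subordinate Lipschitz partition of unity by \eqref{e.lift} and divide by the sum. This gives uniformly Lipschitz partitions of unity $\psi_{l,j}$ vanishing outside $\pi_j^{-1}B_l$. Put $g_j:=\sum_l\psi_{l,j}g_{l,j}$. Then
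\[
\nabla g_j=\sum_l\psi_{l,j}\nabla g_{l,j}+\sum_l(g_{l,j}-g\circ\pi_j)\nabla\psi_{l,j}.
\]
The second sum tends to zero in $L^\infty$, which proves the claim.

By \eqref{e.divcurl} and the Cauchy--Schwarz inequality, $\Gamma(g)\leq w^2$. Hence $\E(g)\leq\|w\|^2<\E(f)+\epsilon$. Since $\E$ is closed, $\E(g-f)\to0$ as $\epsilon\to0$. It follows that $\|w\|^2-\E(g)\to0$ and that $w\to\Gamma(f)^{1/2}$ in $L^2(m)$. Finally,
\[
\limsup_j\big\|w\circ\pi_j-|\nabla g_j|\big\|^2\leq\|w\|^2-\E(g),\qquad
\limsup_j\E_j(g_j-u_j)\leq\|w\|^2-2\E(f,g)+\E(f).
\]
Both right sides tend to zero with $\epsilon$.
\end{proof}

\begin{lemma}\label{l.const}
Let $\mu_j\to\mu$ weakly on a flat torus. Suppose that for every $\epsilon>0$ there are matrix-valued measures $E_j$ and vector-valued measures $b_j$ with
\[
\nabla\mu_j=\dv E_j+b_j,\qquad\limsup_j\|E_j\|\leq\epsilon,\qquad\sup_j\|b_j\|<\infty.
\]
Then $\mu_j^{\mathrm{ac}}\to\mu^{\mathrm{ac}}$ in Lebesgue measure.
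\end{lemma}

\begin{proof}
Fix $\epsilon$. Any subsequence has a further subsequence along which $E_j\to E$ and $b_j\to b$ weakly. For some constants $c_j\to0$,
\[
\mu_j-\mu-c_j-\Delta^{-1}\dv(b_j-b)=\Delta^{-1}\dv\dv(E_j-E).
\]
The operator $\Delta^{-1}\dv$ is convolution with an integrable kernel, so $\Delta^{-1}\dv(b_j-b)\to0$ in $L^1$. The operator $\Delta^{-1}\dv\dv$ is of weak type $(1,1)$, by the Calder\'on--Zygmund theorem. Apply this to mollifications of the identity, and recall that mollifications of a measure $\nu$ converge a.e.\ to $\nu^{\mathrm{ac}}$. For each $s>0$ we get
\[
\limsup_j\big|\{|\mu_j^{\mathrm{ac}}-\mu^{\mathrm{ac}}|>s\}\big|\leq C\epsilon/s,
\]
where $C$ depends only on the torus. The bound therefore holds for the full sequence, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}-\ref{m3}]
Let $u_j=(u_j^1,\dots,u_j^n)$ consist of smooth, uniformly bounded recovery sequences of $f_1,\dots,f_n$. Let $G_j$ be the Gram matrix of their gradients and $J_j:=(\det G_j)^{1/2}$. The matrix $G:=(\Gamma(f_a,f_b))$ is bounded by \ref{G3}, and $G_j-G\circ\tau_j\to0$ in $L^1$ by Lemma \ref{l.strong}. If $V=0$, we may choose $u_j$ as in \eqref{e.jac0}, and $J=0$ follows.

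Let $V>0$. By exhaustion we may assume that $J$ is bounded away from zero on $B$. Choose $\eta_j\to0$ so slowly that $m_j(|G_j-G\circ\tau_j|>\eta_j)\to0$. Set
\[
B_j:=\tau_j^{-1}B\cap\{|G_j-G\circ\tau_j|\leq\eta_j\},\qquad\mu_j:=(u_j)_\#(J_j\one_{B_j}m_j),\qquad\mu:=f_\#(J\one_Bm).
\]
Then $J_j\one_{B_j}-(J\one_B)\circ\tau_j\to0$ in $L^1$, and $\mu_j\to\mu$ weakly. These measures are supported in a fixed cube, which we place in a torus. By the area formula,
\begin{equation}\label{e.count}
V_j\,\mu_j^{\mathrm{ac}}(y)=\#\big(B_j\cap u_j^{-1}(y)\big)\quad\text{for a.e. }y.
\end{equation}

Given $\epsilon>0$, approximate $J\one_BG^{-1}$ to find a Lipschitz matrix function $H$ with $\int|GH-J\one_BI|\dif m<\epsilon$. Let $H_j$ be a lift of $H$, and define vector fields
\[
Y_j^b:=\sum_cH_j^{cb}\,\nabla e^{t\Delta}u_j^c.
\]
By Lemma \ref{l.rec}-\ref{r2}, we can fix $t>0$ so that the matrices $Z_j^{ab}:=\delta^{ab}J_j\one_{B_j}-\nabla u_j^a\cdot Y_j^b$ satisfy $\limsup_j\int|Z_j|\dif m_j\leq2\epsilon$. By \eqref{e.heat}, $\dv Y_j^b$ is bounded in $L^1(m_j)$. For smooth $\psi$,
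\[
\int\partial_b\psi\dif\mu_j=\sum_a\int\partial_a\psi(u_j)Z_j^{ab}\dif m_j-\int\psi(u_j)\dv Y_j^b\dif m_j.
\]
So Lemma \ref{l.const} applies with $E_j=(u_j)_\#(Z_jm_j)$. Therefore $V\mu^{\mathrm{ac}}$ is a limit in measure of the integer-valued functions \eqref{e.count}.
\end{proof}

\section{Estimates on manifolds with tubes}\label{s.tube}

Here and in Section \ref{s.mosco} we allow Riemannian metrics that are merely continuous. This is harmless. Replacing the metric of $M_j$ by a smooth $(1+1/j)$-bi-Lipschitz metric affects none of the convergences that we prove.

Let $P$ be a closed, possibly disconnected, smooth Riemannian $n$-manifold with $n\geq2$. Fix finitely many triples $(E_k,\ell_k,\Lambda_k)$, where $E_k\subset P$ is a Borel set of positive volume and $\ell_k,\Lambda_k>0$. Put
\[
\ell:=\max_k\ell_k,\qquad\varkappa:=\sup_P\sum_k\Lambda_k\ell_k^2\one_{E_k}.
\]
The next lemma imposes a spectral gap of order $\Lambda_k$ on each $E_k$. In it, $C$ depends only on $n$, and $o(1)$ refers to $\eta\to0$ with these data fixed.

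\begin{lemma}\label{l.tube}
For small $\eta>0$, one can remove a union $H$ of disjoint balls from $P$ and join the boundary spheres in pairs by tubes. Each tube has a type $k$ and length $\ell_k$. With $U$ the union of the tubes, the closed manifold $M=(P\setminus H)\cup U$ has the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} The volume of $H$ and the diameters of the cross-sections of the tubes are $o(1)$. In each component of $P$, the intrinsic distance of $P\setminus H$ exceeds that of $P$ by $o(1)$. A $(1+o(1))$-Lipschitz map $\kappa:P\to P$ moves points by $o(1)$ and collapses each removed ball to its centre.
\item\label{T2} The ends of a tube of type $k$ lie within $o(1)$ of $E_k$. The tubes of type $k$ with an end in a component $P'$ have total volume at most $C\Lambda_k\ell_k^2\vol(E_k\cap P')$. Two components that meet $E_k$ in positive volume are joined by a tube of type $k$.
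\item\label{T3} Each $v\in W^{1,2}(M)$ agrees on $P\setminus H$ with some $\tilde v\in W^{1,2}(P)$ such that $\|\tilde v\|_\infty\leq\|v\|_\infty$ and
\[
\int_P|\nabla\tilde v|^2+\sum_k\Lambda_k\int_{E_k}|\tilde v-\tilde v_{E_k}|^2\leq C\int_M|\nabla v|^2.
\]
\item\label{T4} Each $v\in W^{1,2}(M)$ satisfies $\int_Uv^2\leq C\varkappa\int_Mv^2+C\ell^2\int_M|\nabla v|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Take a maximal $\eta$-separated set $\{p_\alpha\}$ and a Borel partition of $P$ with $B(p_\alpha,\eta/2)\subset Q_\alpha\subset B(p_\alpha,\eta)$. There are $O(\eta^{-n})$ cells. So for a small constant $c$ we can choose disjoint balls $B_{\alpha\beta}^k\subset Q_\alpha$ of radius $R:=c\eta^2$, one for each $k$ and each $\beta\neq\alpha$. Put
\[
a_{\alpha\beta}^k:=\Lambda_k\ell_k\frac{\vol(E_k\cap Q_\alpha)\vol(E_k\cap Q_\beta)}{\vol(E_k)}=O(\eta^{2n}).
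\]
When this number is positive, let $s:=(a_{\alpha\beta}^k)^{1/(n-1)}$, which is $o(R)$ uniformly. Remove the concentric balls of radius $s$ from $B_{\alpha\beta}^k$ and $B_{\beta\alpha}^k$. Glue in $S^{n-1}\times[0,\ell_k]$ with a metric $g_t+\mathrm dt^2$, where $g_t$ interpolates linearly between the two boundary metrics in normal coordinates. Each $g_t$ is within a factor $1+o(1)$ of the round metric of radius $s$. Since $\sum_\beta a_{\alpha\beta}^k\ell_k\leq\Lambda_k\ell_k^2\vol(E_k\cap Q_\alpha)$, we obtain \ref{T2}.

On each of these balls, let $\kappa$ act on the radial coordinate by $t\mapsto R(t-s)_+/(R-s)$, and let $\kappa$ be the identity elsewhere. A geodesic can be diverted around a hole at cost $O(s)$, and it travels at least $R$ between two holes. This gives \ref{T1}.

\emph{Step 2: extension and traces.} Write $D:=\int_M|\nabla v|^2$. Extend $v$ into a hole by reflection in its boundary, followed by a cutoff towards the mean of $v$ on the annulus of radii $s$ and $2s$. This does not increase the supremum norm. By the Poincar\'e inequality on the annuli, $\int_P|\nabla\tilde v|^2\leq CD$, and also $\int_P\tilde v^2\leq C\int_Mv^2$. Let $v_\alpha:=\tilde v_{Q_\alpha}$ and $v^*:=\sum v_\alpha\one_{Q_\alpha}$. Then
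\begin{equation}\label{e.cell}
\int_P|\tilde v-v^*|^2=O(\eta^2)D.
\end{equation}
Let $v_{\alpha\beta}^k$ be the mean of $v$, with respect to the round measure, over the boundary sphere in $B=B_{\alpha\beta}^k$. Integration along rays gives
\[
s^{n-1}|v_{\alpha\beta}^k-v_\alpha|^2\leq CR\int_B|\nabla\tilde v|^2+Cs^{n-1}R^{-n}\int_B|\tilde v-v_\alpha|^2.
\]
As $s^{n-1}R^{-n}=O(1)$, summation yields
\begin{equation}\label{e.trace}
\sum_{k,\alpha,\beta}a_{\alpha\beta}^k|v_{\alpha\beta}^k-v_\alpha|^2=O(\eta^2)D.
\end{equation}

\emph{Step 3: the two inequalities.} On the corresponding tube $T$ we have
\[
\frac{a_{\alpha\beta}^k}{\ell_k}|v_{\alpha\beta}^k-v_{\beta\alpha}^k|^2\leq C\int_T|\nabla v|^2,\qquad\int_T|v-v_{\alpha\beta}^k|^2\leq C\ell_k^2\int_T|\nabla v|^2,
\]
since $s\leq\ell_k$. For small $\eta$, the first inequality and \eqref{e.trace} give
\[
2\sum_k\Lambda_k\int_{E_k}|v^*-v^*_{E_k}|^2=\sum_{k,\alpha,\beta}\frac{a_{\alpha\beta}^k}{\ell_k}|v_\alpha-v_\beta|^2\leq CD.
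\]
Together with \eqref{e.cell}, this proves \ref{T3}. Property \ref{T4} follows from the second inequality, \eqref{e.trace}, and $\sum a_{\alpha\beta}^k\ell_kv_\alpha^2\leq\varkappa\int_P\tilde v^2$.
\end{proof}

For $w$ Lipschitz on each component of $P$, we denote by $\widehat w$ the continuous function on $M$ that equals $w\circ\kappa$ on $P\setminus H$ and is affine in $t$ on each tube.

\section{Flat tori carrying the energy}\label{s.tori}

Assume that $\E$ satisfies $\mathrm G(r)$, where $r\in\{n-1,n\}$. Let $L$ be its generator and $\mathcal R:=(1-L)^{-1}$. Fix $1$-Lipschitz functions $f=(f_1,\dots,f_N)$ and Borel functions $\phi_1,\dots,\phi_q$ with $|\phi_i|\leq1$. Let $u_i$ be a Borel version of $\mathcal R\phi_i$ with $|u_i|\leq1$. Thus
\begin{equation}\label{e.res}
\E(v,u_i)=\int v\,(\phi_i-u_i)\dif m\quad\text{for all }v\in\F.
\end{equation}
Put $F:=(f,u):X\to\R^{N+q}$ and $Z:=X\times[-1,1]^q$. For $z=(x,s)\in Z$ let $Y(z):=(f(x),s)$, and let $\widehat m:=(\mathrm{id},u)_\#m$.

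We first represent the equations \eqref{e.res} by a matrix-valued measure. Any jumps of the form are replaced by straight segments.

\begin{lemma}\label{l.measure}
There is a finite measure $\mathbf A$ on $Z$, with values in the positive semidefinite matrices of size $N+q$, such that $\mathbf A_{ab}=\Gamma(f_a,f_b)(x)\,\widehat m$ for $a,b\leq N$ and
\begin{equation}\label{e.flux}
\int_Z\nabla\psi(Y)\cdot\mathrm d\mathbf A\,e_{N+i}=\E(\psi\circ F,u_i)\quad\text{for all }\psi\in C^\infty(\R^{N+q}),\ i\leq q.
\end{equation}
In particular, $\mathbf A_{N+i,N+i}(Z)=\E(u_i)$.
\end{lemma}

\begin{proof}
Let $\sigma_t$ be the symmetric Radon measure on $X\times X$ with $\int g(x)g'(x')\dif\sigma_t=\frac1{2t}\langle g,e^{tL}g'\rangle$ \cite[Lemma 1.4.1]{FOT11}. Write $\partial g:=g(x')-g(x)$. Since $e^{tL}\one=\one$, we have $\int(\partial g)^2\dif\sigma_t\uparrow\E(g)$ as $t\downarrow0$. Expanding the products in \ref{G2} gives
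\begin{equation}\label{e.gamma}
\int h\,\Gamma(g,g')\dif m=\lim_{t\downarrow0}\int h(x)\,\partial g\,\partial g'\dif\sigma_t,\qquad g,g'\in\Lip(X),\ h\in\F\cap L^\infty.
\end{equation}
If $g,g'\geq0$ are Lipschitz with disjoint supports, then $2\int g(x)g'(x')\dif\sigma_t\to-\E(g,g')=0$. By compactness, $\sigma_t(d\geq\epsilon)\to0$ for every $\epsilon>0$. Both $\partial F$ and $\int|\partial F|^2\dif\sigma_t$ are bounded, so
\begin{equation}\label{e.cubic}
\int|\partial f|\,|\partial F|^2\dif\sigma_t\to0.
\end{equation}

Let $\mathbf A$ be a weak limit point, as $t\downarrow0$, of the bounded family
\[
\mathbf A_t:=\int\!\!\int_0^1\delta_{(x,\,u(x)+s\partial u)}\;\partial F\otimes\partial F\dif s\dif\sigma_t.
\]
Test $(\mathbf A_t)_{ab}$, for $a,b\leq N$, against a product $\vartheta$ of Lipschitz functions on the two factors of $Z$. Up to an error controlled by \eqref{e.cubic}, the result is $\int h(x)\partial f_a\partial f_b\dif\sigma_t$, where $h:=\vartheta(\cdot,u)\in\F\cap L^\infty$. So \eqref{e.gamma} identifies $\mathbf A_{ab}$. Up to an error of the same kind, the left side of \eqref{e.flux} with $\mathbf A_t$ in place of $\mathbf A$ equals
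\[
\int\!\!\int_0^1\nabla\psi(F(x)+s\partial F)\cdot\partial F\;\partial u_i\dif s\dif\sigma_t=\int\partial(\psi\circ F)\,\partial u_i\dif\sigma_t.
\]
This tends to $\E(\psi\circ F,u_i)$.
\end{proof}

\begin{lemma}\label{l.dilate}
Let $A\succeq0$ have size $N+q$, with upper left $N\times N$ block $A^0\in\K_r^N$. Then there are finitely-valued random matrices $T$ and $S$, of sizes $(N+q)\times r$ and $N\times r$, such that $\mathbb E\,TT^*=A$, $\mathbb E\,ST^*=0$, and their rows satisfy $|T_a+S_a|\leq1$ for $a\leq N$.
\end{lemma}

\begin{proof}
There are a finite probability space $\Omega$ and $\eta_1,\dots,\eta_N\in\mathcal H:=L^2(\Omega;\R^r)$ with $|\eta_a|\leq1$, whose Gram matrix $C$ dominates $A^0$. Splitting atoms, we may assume $\dim\mathcal H\geq2N+q$. Choose $T_1,\dots,T_{N+q},S_1,\dots,S_N\in\mathcal H$ with Gram matrix $A\oplus(C-A^0)$. The vectors $T_a+S_a$ have Gram matrix $C$. After an orthogonal transformation of $\mathcal H$, we therefore have $T_a+S_a=\eta_a$.
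\end{proof}

In the next proposition $C$ is an absolute constant. The fields $W_i$ are approximate fluxes for \eqref{e.res}. Their errors $g_i$ are large, but cancel along the fibres of $\Phi$.

\begin{proposition}\label{p.tori}
Let $\mathcal D$ be a finite Borel partition of $X$ and let $\delta\in(0,1)$. There are a finite disjoint union $P$ of isometric flat $n$-tori of diameter at most $\delta$, a locally constant map $\pi:P\to X$, a locally Lipschitz map $\Phi:P\to\R^{2N+q}$, smooth vector fields $W_1,\dots,W_q$ on $P$, and numbers $h\in(0,\delta)$ and $\Lambda\in(0,\delta h^{-2}]$ such that the following hold. Here $\mu$ is the normalized volume of $P$, $\mathcal Q$ is a partition of $\R^{2N+q}$ into cubes of side $h$, and
\[
g_i:=(\phi_i-u_i)\circ\pi+\dv W_i.
\]
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} The set $\pi(P)$ is $\delta$-dense, and $\sum_{D\in\mathcal D}|\mu(\pi^{-1}D)-m(D)|\leq C\delta$. If $r=n-1$, then $\vol(P)\leq\delta$.
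\item\label{P2} For $a\leq N$, the function $\Phi_a+\Phi_{N+q+a}$ is $1$-Lipschitz on each torus and lies within $4\delta$ of $f_a\circ\pi$.
\item\label{P3} For $i\leq q$, we have $|\Phi_{N+i}|\leq3$ and $\int|\nabla\Phi_{N+i}|^2\dif\mu\leq\E(u_i)+C\delta$, and $|\nabla\Phi_{N+i}|$ is a.e.\ constant on each torus. Outside a union of \emph{bad} tori of measure at most $C\delta$, we have $|\Phi_{N+i}-u_i\circ\pi|\leq2\delta$.
\item\label{P4} $\int\big((u_i\circ\pi)^2+|W_i|^2\big)\dif\mu\leq\langle\phi_i,\mathcal R\phi_i\rangle+C\delta$.
\item\label{P5} $\sum_{Q\in\mathcal Q}\big|\int_{\Phi^{-1}Q}g_i\dif\mu\big|\leq C\delta$ and $\|g_i\|_\infty\leq\delta\Lambda^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: random data.} Choose $\epsilon>0$ with $c:=1+\epsilon\tr\mathbf A(Z)\leq1+\delta$. The probability measure $\nu:=c^{-1}(\widehat m+\epsilon\tr\mathbf A)$ satisfies $\|\nu-\widehat m\|\leq2\delta$. Write $\mathbf A=cA\nu$. The density $A$ is bounded. Its upper left block is $(\Gamma(f_a,f_b))$ times a factor in $[0,1]$, so it lies in $\K_r^N$ $\nu$-a.e.

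Fix a smooth probability density $\omega$ supported in $[-\delta,\delta]^{2N+q}$. For $\epsilon'>0$ to be chosen, let $A'$ be a simple function with $|A'-A|\leq\epsilon'$ whose values satisfy the hypothesis of Lemma \ref{l.dilate}. Let $z=(x,s)$ have law $\nu$. Given $z$, let $(T,S)$ be as in that lemma for $A'(z)$, and let $\Xi$ be the matrix obtained by placing $T$ above $S$. It takes finitely many values. Let $\zeta$ be independent of $(z,\Xi)$, with density $\omega$.

\emph{Step 2: one random torus.} For $\rho>0$, let $\Sigma:=(\R/2\rho\mathbb Z)^r$ with normalized volume $\mu_\Sigma$. Define the folding map $\iota(t):=(|t_1|,\dots,|t_r|)$ for $t\in[-\rho,\rho]^r$. It is $1$-Lipschitz, and it is a local isometry away from the folds. Fix $\chi\in C_c^\infty((0,1)^r)$ with $\int\chi=1$ and $\int\chi^2\leq1+\delta$. On $\Sigma$ put
\[
\pi:=x,\qquad\Phi:=(Y(z),0)+\zeta+\Xi\iota,\qquad W_i:=\chi(\iota/\rho)\nabla\Phi_{N+i}.
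\]
We take $\rho$ so small that $|\Xi\iota|\leq\delta$ and $\Sigma$ has diameter at most $\delta/2$. Call the torus bad if $s\neq u(x)$, an event of probability at most $\delta$. Then \ref{P2} and the pointwise claims of \ref{P3} hold. Moreover,
\[
|\nabla\Phi_{N+i}|=|T_{N+i}|\ \text{a.e.},\qquad\mathbb E|T_{N+i}|^2\leq\E(u_i)+\epsilon',\qquad\E(u_i)+\|u_i\|^2=\langle\phi_i,\mathcal R\phi_i\rangle\leq1.
\]
So the integral bounds in \ref{P3} and \ref{P4} hold in expectation if $\epsilon'\leq\delta$.

\emph{Step 3: cancellation.} Let $\psi\in C_c^\infty(\R^{2N+q})$ with $|\psi|\leq1$. Put $\bar\psi(y):=\mathbb E\psi(y+\zeta)$ and $\psi_0:=\bar\psi(\cdot,0)$. The $C^2$ norm of $\bar\psi$ is bounded in terms of $\omega$. We average first over $\zeta$, and then use Lemma \ref{l.dilate}, \eqref{e.flux} and \eqref{e.res}:
\begin{align*}
-\mathbb E\int\psi(\Phi)\dv W_i\dif\mu_\Sigma
&=\mathbb E\int_{(0,1)^r}\chi(t)\,\nabla\bar\psi\big((Y(z),0)+\rho\,\Xi t\big)\cdot\Xi T^*e_{N+i}\dif t\\
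&=\int_Z\nabla\psi_0(Y)\cdot A'e_{N+i}\dif\nu+O(\rho)\\
&=c^{-1}\int_X\psi_0(F)(\phi_i-u_i)\dif m+O(\epsilon')+O(\rho).
\end{align*}
On the other hand,
\[
\mathbb E\int\psi(\Phi)\,(\phi_i-u_i)\circ\pi\dif\mu_\Sigma=\int_Z\psi_0(Y)(\phi_i-u_i)(x)\dif\nu+O(\rho).
\]
The two main terms differ by at most $2\delta$. The errors are uniform in $\psi$, and the constant in $O(\epsilon')$ does not depend on $A'$. Choose $\epsilon'$ and then $\rho$ small. Then the signed measure $\mathbb E\,\Phi_\#(g_i\mu_\Sigma)$ has total variation at most $3\delta$.

\emph{Step 4: sampling.} The functions $g_i$ now have a deterministic bound. Choose $\Lambda$ with $\|g_i\|_\infty\leq\delta\Lambda^{1/2}$, and then $h<\delta$ with $\Lambda h^2\leq\delta$. Only finitely many cubes of $\mathcal Q$ can meet the range of $\Phi$. Let $P$ be the disjoint union of $K$ independent copies of the random torus. The remaining claims concern finitely many averages of bounded random variables, and $x$ has full support. By the law of large numbers, they hold for some realization when $K$ is large.

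If $r=n-1$, finally multiply each torus by a circle of length at most $\delta$, so short that $\vol(P)\leq\delta$. All data are taken independent of the new coordinate.
\end{proof}

\section{Mosco convergence of approximating manifolds}\label{s.mosco}

\begin{proof}[Proof of Theorem \ref{t.main}-\ref{m1} and \ref{m2}]
Necessity is Proposition \ref{p.nec}. Assume $\mathrm G(r)$ with $r\in\{n-1,n\}$. Fix a dense sequence $\varphi_1,\varphi_2,\dots$ in the unit ball of $C(X)$. We construct $M_j$ for large $j$. Constants below depend only on $n$ and the diameter of $X$.

\emph{Step 1: the manifold.} Put $\phi_i:=\varphi_i$ for $i\leq j$. Choose a finite partition $\mathcal D$ of $X$ into Borel sets of positive measure and diameter at most $1/j$, on each of which suitable versions of $u_i=\mathcal R\phi_i$, $i\leq j$, oscillate by at most $1/j$. To obtain it, refine a partition into small sets of positive measure according to the values of the $u_i$. Then merge each null cell with a non-null cell of the same parent, redefining the $u_i$ on it.

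Let $\mathcal S$ be the space of functions constant on the cells, and let $b:=\min_Dm(D)^{1/2}$. Let $\phi_{j+1},\dots,\phi_q$ be a $(b/j)$-net in $\{\phi\in\mathcal S:\|\phi\|=b\}$. These functions are bounded by $1$. Let $f_1,\dots,f_N$ be the distance functions to the points of a $(1/j)$-net of $X$.

Apply Proposition \ref{p.tori} with $\delta:=b^2/(8j^2)$, and let $K$ be the number of tori. Apply Lemma \ref{l.tube} to $P$ with the following triples:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ta} $(\Phi^{-1}Q,\ 3h,\ \Lambda)$ for each $Q\in\mathcal Q$ with $\mu(\Phi^{-1}Q)>0$;
\item\label{tb} $(\pi^{-1}D,\ 2/j,\ j)$ for each $D\in\mathcal D$;
\item\label{tc} $(\Sigma\cup\Sigma',\ d(\pi\Sigma,\pi\Sigma')+8\delta,\ \delta/K)$ for each pair of tori with $d(\pi\Sigma,\pi\Sigma')\leq2/j$.
\end{enumerate}
We take $\eta$ so small that all $o(1)$ terms arising from that lemma below are less than $h$. Call the resulting manifold $M_j$. We have $\ell\leq3/j$ and $\varkappa\leq C/j$. Write $\mu:=\vol/\vol(P)$ on $M_j$ as well. By \ref{T2}, $\mu(U)\leq C/j$. Hence $\mu=(1+O(1/j))m_j$, and $V_j\to0$ if $r=n-1$. Let $\pi_j$ equal $\pi$ on $P\setminus H$, and on each tube let it equal the value of $\pi$ at one end.

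\emph{Step 2: distances and measures.} By \ref{P1}, $(\pi_j)_\#m_j\to m$ weakly. Let $w_a:=\Phi_a+\Phi_{N+q+a}$. The values of $\widehat{w_a}$ at the two ends of a tube differ by at most its length. For type \ref{ta} this follows from \ref{T2}, and for the other types from \ref{P2}. So $\widehat{w_a}$ is $(1+\delta)$-Lipschitz, and
\[
(1+\delta)d_j(p,p')\geq\max_a|f_a(\pi_j(p))-f_a(\pi_j(p'))|-C/j\geq d(\pi_j(p),\pi_j(p'))-C/j.
\]
Conversely, cut a geodesic from $\pi_j(p)$ to $\pi_j(p')$ into at most $Cj$ arcs of length at most $1/j$. Move the division points by at most $\delta$ into $\pi(P)$, and follow tubes of type \ref{tc} between the corresponding tori. Each arc is lengthened by at most $C\delta$. Thus $M_j$ is connected and $d_j(p,p')\leq d(\pi_j(p),\pi_j(p'))+C/j$. Therefore $M_j\to X$.

\emph{Step 3: test functions.} Fix $i$, and for $j\geq i$ let $w_j:=\widehat{\Phi_{N+i}}$. Since $u_i$ oscillates by at most $1/j$ on each cell, \ref{P1} gives $u_i\circ\pi_j\to u_i$. By \ref{P3}, $w_j\to u_i$ as well.

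The energy of $w_j$ on $P\setminus H$ is at most $\E(u_i)+C\delta$. Across a tube of type \ref{ta}, $w_j$ changes by at most $2h$. Across a tube of type \ref{tb} with no end in a bad torus, it changes by at most $2/j$. Across any tube it changes by at most $6$. By \ref{T2}, its energy on the three types is at most $C\Lambda h^2$, $Cj(j^{-2}+\delta)$ and $C\delta$, respectively. Writing $\mathcal B_j(v):=\int_{M_j}(|\nabla v|^2+v^2)\dif\mu$, we conclude that
\begin{equation}\label{e.upper}
\limsup_j\mathcal B_j(w_j)\leq\E(u_i)+\|u_i\|^2=\langle\varphi_i,\mathcal R\varphi_i\rangle.
\end{equation}

\emph{Step 4: the dual estimate.} Let $\mathcal R_j:=(1-\Delta)^{-1}$ on $L^2(M_j,\mu)$, and write $\phi^\sharp:=\one_{P\setminus H}\,\phi\circ\pi$. We claim that
\begin{equation}\label{e.dual}
\langle\phi_i^\sharp,\mathcal R_j\phi_i^\sharp\rangle\leq\langle\phi_i,\mathcal R\phi_i\rangle+C\delta\quad\text{for all }i\leq q.
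\end{equation}
Put $v:=\mathcal R_j\phi_i^\sharp$. Then $|v|\leq1$, and the left side equals $\mathcal B_j(v)\leq1$. Let $\tilde v$ be given by \ref{T3}. Since $\phi_i\circ\pi=u_i\circ\pi-\dv W_i+g_i$,
\[
\mathcal B_j(v)=\int_P\big(\tilde v\,u_i\circ\pi+\nabla\tilde v\cdot W_i\big)\dif\mu+\int_P\tilde vg_i\dif\mu+O(\mu(H)).
\]
On each $\Phi^{-1}Q$, split $\tilde v$ into its mean and the remainder. By \ref{P5} and \ref{T3}, the second integral is at most $C\delta+C\|g_i\|_\infty\Lambda^{-1/2}\leq C\delta$. The part of the first integral over $H$ is at most $C(1+\|W_i\|_\infty)\mu(H)^{1/2}$, which is less than $\delta$ by the choice of $\eta$. On $P\setminus H$ we use $\tilde v=v$ and \ref{P4}. This gives
\[
\mathcal B_j(v)\leq\tfrac12\mathcal B_j(v)+\tfrac12\langle\phi_i,\mathcal R\phi_i\rangle+C\delta,
\]
which is \eqref{e.dual}.

\emph{Step 5: Mosco convergence.} For fixed $i$ we have $\varphi_i^\sharp\to\varphi_i$. By \eqref{e.upper} and \eqref{e.dual},
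\[
\mathcal B_j(\mathcal R_j\varphi_i^\sharp-w_j)=\langle\varphi_i^\sharp,\mathcal R_j\varphi_i^\sharp\rangle-2\langle\varphi_i^\sharp,w_j\rangle+\mathcal B_j(w_j)\to0.
\]
Hence $\mathcal R_j\varphi_i^\sharp\to\mathcal R\varphi_i$. The resolvents are contractions and the $\varphi_i$ span a dense subspace. Theorem \ref{t.ks} now gives Mosco convergence, and so $\Gamma$-convergence.

\emph{Step 6: eigenvalues.} Let $\Pi$ be the orthogonal projection onto $\{\phi^\sharp:\phi\in\mathcal S\}$. By \ref{T4} and by \ref{T3} for type \ref{tb}, we have $\|v-\Pi v\|^2\leq Cj^{-1}\mathcal B_j(v)$ for all $v\in W^{1,2}(M_j)$. Hence the operator norm of $\mathcal R_j-\Pi\mathcal R_j\Pi$ is at most $Cj^{-1/2}$. By \ref{P1}, \eqref{e.dual} and the choices of $\delta$ and of the net, every $\phi\in\mathcal S$ satisfies
\[
\|\phi^\sharp\|^2=(1+O(1/j))\|\phi\|^2,\qquad\langle\phi^\sharp,\mathcal R_j\phi^\sharp\rangle\leq\langle\phi,\mathcal R\phi\rangle+Cj^{-1}\|\phi\|^2.
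\]
The max--min principle gives $(1+\lambda_i(M_j))^{-1}\leq(1+\lambda_i(\E))^{-1}+Cj^{-1/2}$. Together with \eqref{e.usc}, this proves $\lambda_i(M_j)\to\lambda_i(\E)$.
\end{proof}

\section{Smooth limits and examples}\label{s.ex}

From now on $X$ is a closed connected Riemannian $k$-manifold with normalized volume $m$ and energy $\E_X$. The computation in part \ref{gb} below is that of Bri\"et, Buhrman and Toner \cite{BBT11}, and part \ref{ga} uses the rounding of \cite{BOV10}. We include the proofs.

\begin{lemma}\label{l.groth}
Let $r\geq1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{ga} If $\xi_1,\dots,\xi_N$ lie in the unit ball of $\R^k$, then $\theta_{r,k}(\xi_a\cdot\xi_b)_{a,b}\in\K_r^N$.
\item\label{gb} Let $A\succeq0$ have size $k$, with $(A\xi_a\cdot\xi_b)_{a,b}\in\K_r^N$ for all such families. Then $A\preceq I$ and $\tr A\leq k\theta_{r,k}$.
\end{enumerate}
\end{lemma}

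\begin{proof}
Taking $N=1$ gives $A\preceq I$, and the case $r\geq k$ follows. Let $r<k$, and let $B$ be a uniformly distributed $r\times k$ matrix with orthonormal rows. For a unit vector $e$,
\[
\beta:=\mathbb E|Be|=\frac{\mathbb E|\mathbf g_r|}{\mathbb E|\mathbf g_k|},\qquad\mathbb E|Be|^2=\frac rk,\qquad\text{so}\quad\theta_{r,k}=\frac kr\beta^2<1.
\]

For \ref{ga}, put $\eta_a:=|\xi_a|B\xi_a/|B\xi_a|$, with $\eta_a=0$ if $\xi_a=0$. By symmetry, $\mathbb E\,B^*\eta_a=\beta\xi_a$. For $\xi=\sum c_a\xi_a$ and $\eta=\sum c_a\eta_a$ we get
\[
\beta|\xi|^2=\mathbb E(\eta\cdot B\xi)\leq(\mathbb E|\eta|^2)^{1/2}(r/k)^{1/2}|\xi|.
\]
Thus $\theta_{r,k}(\xi_a\cdot\xi_b)\preceq(\mathbb E\,\eta_a\cdot\eta_b)\in\mathcal C_r^N$.

For \ref{gb}, take weights $w_a\geq0$ and pair the hypothesis with the positive semidefinite matrix $(w_aw_b\,\xi_a\cdot\xi_b)$. With Hilbert--Schmidt norms, and $B'$ ranging over $r\times k$ matrices,
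\[
\sum_{a,b}w_aw_b(\xi_a\cdot\xi_b)(A\xi_a\cdot\xi_b)\leq\max_{|\eta_a|\leq1}\Big|\sum_aw_a\eta_a\xi_a^*\Big|^2=\max_{|B'|=1}\Big(\sum_aw_a|B'\xi_a|\Big)^2.
\]
Let $\sum w_a\delta_{\xi_a}$ tend to the uniform probability $\sigma$ on the unit sphere. The left side tends to $k^{-2}\tr A$. The integral $\int|B'\xi|\dif\sigma$ is a concave symmetric function of the $r$ squared singular values of $B'$, so it is largest when they are equal. Hence the right side tends to $\beta^2/r$.
\end{proof}

\begin{example}\label{ex.sheets}
Let $k=n$ and let $q\geq1$ be an integer. Let $P$ be the union of $q$ copies of $X$, with projection $\pi$. Partition $X$ into Borel sets $D$ of positive measure and diameter at most $1/j$. Apply Lemma \ref{l.tube} to the triples $(\pi^{-1}D,2/j,j)$, with $\eta$ small, and call the result $M_j$. Then $V_j\to q\vol(X)$.

If $f$ is $1$-Lipschitz, then $\widehat{f\circ\pi}$ is $(1+o(1))$-Lipschitz. With \ref{T1} and \ref{T2}, this gives $M_j\to X$. For smooth $f$, the energy of $\widehat{f\circ\pi}$ is at most $\E_X(f)+o(1)$, so $\limsup_j\lambda_i(M_j)\leq\lambda_i(X)$.

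Conversely, let $v_j$ be bounded in $W^{1,2}(M_j)$. By \ref{T3} and Rellich's theorem, a subsequence of $\tilde v_j$ converges strongly in $L^2(P)$ and weakly in $W^{1,2}(P)$, and its limit has the form $v\circ\pi$. By \ref{T4}, $v_j\to v$. Since $\one_{P\setminus H}\nabla\tilde v_j$ converges weakly to $\nabla(v\circ\pi)$, we have $\E_X(v)\leq\liminf_j\E_j(v_j)$. Applying this to eigenfunctions gives $\lambda_i(M_j)\to\lambda_i(X)$ for all $i$. A diagonal sequence with $q\to\infty$ has the same properties and $V_j\to\infty$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t.smooth}]
By Rademacher's theorem and Lemma \ref{l.groth}-\ref{ga}, the form $\theta_{r,k}\E_X$ satisfies $\mathrm G(r)$. So Theorem \ref{t.main} shows that the two constants in \ref{s2} are attained.

Now let $M_j\to X$ satisfy \eqref{e.theta}. Put $r=n-1$ if $V_j\to0$, and $r=n$ otherwise. Pass to a subsequence that approximates some $\E$. Then $\E$ satisfies $\mathrm G(r)$.

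Let $f=(f_a)$ be a smooth embedding of $X$ in Euclidean space with $1$-Lipschitz components. Write each smooth $g$ as $\psi\circ f$, with $\psi$ constant in the normal directions near $f(X)$. Taylor's formula, \eqref{e.gamma} and \eqref{e.cubic} give $\Gamma(g)=\sum\partial_a\psi(f)\,\partial_b\psi(f)\,\Gamma(f_a,f_b)$. So there is a measurable field $A\succeq0$ with $\Gamma(g)=A\nabla g\cdot\nabla g$ for smooth $g$. Apply \ref{G3} to a countable family of smooth $1$-Lipschitz functions whose gradients are dense in the unit ball of every tangent space. Lemma \ref{l.groth}-\ref{gb} yields
\begin{equation}\label{e.trA}
A\preceq I\quad\text{and}\quad\tr A\leq k\theta_{r,k}\quad m\text{-a.e.}
\end{equation}

Let $\psi_0,\psi_1,\dots$ be orthonormal eigenfunctions of $X$. By \eqref{e.theta}, \eqref{e.usc} and the min--max principle,
\begin{equation}\label{e.kyfan}
\theta\sum_{i\leq l}\lambda_i(X)\leq\sum_{i\leq l}\lambda_i(\E)\leq\sum_{i\leq l}\int A\nabla\psi_i\cdot\nabla\psi_i\dif m\quad\text{for all }l.
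\end{equation}
Put $S_t:=\sum_ie^{-t\lambda_i(X)}\nabla\psi_i\otimes\nabla\psi_i$. Summation by parts gives $\theta\int\tr S_t\dif m\leq\int\tr(AS_t)\dif m$. By the theorem of B\'erard, Besson and Gallot \cite{BBG94}, $t^{(k+2)/2}S_t$ converges uniformly to a positive multiple of the identity as $t\downarrow0$. Therefore
\[
\theta k\leq\int\tr A\dif m\leq k\theta_{r,k},
\]
which proves \ref{s2}.

For \ref{s1}, apply this argument with $\theta=1$ to a subsequence along which $V_j\to V<\infty$. Since $\theta_{n-1,n}<1$, we have $V>0$. Also $A\preceq I$ and $\int\tr A\dif m\geq n$, so $A=I$. Thus $\E=\E_X$ on smooth functions, and by closedness $\E=\E_X=\Ch$ on $\Lip(X)$. Apply Theorem \ref{t.main}-\ref{m3} to a Lipschitz map $f$ that is a coordinate chart on a small ball $B$. The measure $f_\#(VJ\one_Bm)$ has density $V/\vol(X)$ on $f(B)$, so this ratio is an integer. All the stated values occur by Example \ref{ex.sheets}.
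\end{proof}

\begin{example}
Let $X$ be the round unit sphere $S^k$, so that $\lambda_1(X)=k$ and $\sum_{i=1}^{k+1}\nabla\psi_i\otimes\nabla\psi_i=(k+1)I$. By \eqref{e.usc}, \eqref{e.trA} and the second inequality in \eqref{e.kyfan}, every sequence of $n$-manifolds $M_j\to S^k$ satisfies $\limsup_j\lambda_1(M_j)\leq k\theta_{n,k}$. If $V_j\to0$, the bound is $k\theta_{n-1,k}$. Both bounds are attained. For example, surfaces that converge to $S^2$ with area tending to zero obey the sharp bound
\[
\limsup_j\lambda_1(M_j)\leq\frac{16}{\pi^2}<2=\lambda_1(S^2).
\]
\end{example}

\begin{remark}
Three matters are not settled here.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The manifolds of Section \ref{s.mosco} have unbounded topology, and we claim no uniform heat kernel bounds for them. The necessary conditions hold for every sequence, but we do not determine the limits of metrics on a fixed manifold.
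\item We do not classify the limit forms that are compatible with a prescribed volume $0<V<\infty$.
\item For singular $X$, Theorem \ref{t.main}-\ref{m3} is an area formula with integer multiplicities. We do not prove that $\{J>0\}$ is $n$-rectifiable as a metric space.
\end{enumerate}
\end{remark}

\end{document}
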